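\documentclass[aps,prl,twocolumn,amsmath,amssymb,a4paper]{revtex4-1}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sech}{\,\mathrm{sech}}

\begin{document}

\title{Ultracold heteronuclear three-body systems: Exact recombination into shallow dimers at finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recombination of two heavy bosons and a light atom into a shallow heavy-heavy dimer is solved exactly at an interspecies resonance. The solution holds in the zero-range theory at zero total angular momentum, for every collision energy, mass ratio and three-body parameter, and it includes all hyperspherical channels.
The rate follows from explicit convergent series. Their first terms contain the known semiclassical Efimov-St\"uckelberg formula and fix its phases and its Landau-Zener probability through an energy-dependent Efimov exponent.
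For large mass ratios the resulting transition probability has an exponentially small relative error at all energies, and the St\"uckelberg minima are filled by a direct process that the two-channel formula omits.
\end{abstract}

\maketitle

Three particles with resonant pair interactions support a geometric ladder of trimers, a phenomenon known as the {\it Efimov effect} \cite{efimov,braaten,naidon,greene}.
In heavy-heavy-light (HHL) systems the ladder is dense enough for several consecutive states to appear in the three-body losses of $^6$Li-$^{133}$Cs mixtures \cite{pires,tung}.
These spectra change markedly when the intraspecies scattering length $a_{HH}$ is positive \cite{ulmanis,hafner,johansen}, because three-body recombination (3BR) can then produce a shallow HH dimer.

For $a_{HH}>0$ and a negative interspecies scattering length $a_{HL}$, D'Incao and Esry predicted that Efimov resonances coexist with St\"uckelberg minima \cite{dincao}.
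Giannakeas and Greene showed that this pattern is governed by the {\it degree of diabaticity} $p$, the probability of a transition between the two lowest hyperspherical potential curves \cite{gg}, and later analyzed its lineshapes \cite{gg2}.
Their rate formula rests on a two-channel truncation, JWKB phases and a Landau-Zener estimate of $p$.
Closed-form rates free of such approximations have been derived at zero energy, for identical bosons \cite{macek,gogolin} and for HHL systems with $a_{HH}=0$ \cite{helfrich}, and a small $a_{HH}$ has been added perturbatively \cite{acharya}.
At finite energy the zero-range problem reduces to a three-term recurrence \cite{macek}, but to our knowledge the rates at finite scattering length have been obtained only numerically or by expansion \cite{bhkp,petrov,emmons}.
It has thus remained open how $p$ depends on the energy and what the two-channel picture leaves out.

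This Letter answers both questions at the interspecies resonance by solving the finite-energy problem exactly.
The equation at energy $E$ turns out to be the zero-energy equation with a weakened coupling, plus one mirror-image term.
The first part is solvable in closed form, and the mirror term generates a series whose every order is an explicit integral.
The results are stated and discussed first, and their derivations follow in Appendices A--E.

We consider two identical bosons of mass $m_H$ and a third atom of mass $m_L$, with zero-range interactions, $1/a_{HL}=0$ and $a_{HH}>0$.
As in Ref.~\cite{gg}, the total angular momentum is $J=0$ and deep dimers are absent.
The mass ratio $\beta=m_H/m_L$ is arbitrary and defines two angles by $\sin\phi=\beta/(1+\beta)$ and $\gamma=\pi/4-\phi/2$.
With $\mu=m_H/\sqrt{1+2\beta}$, write the energy as $E=\hbar^2k^2/2\mu=-\hbar^2\kappa^2/2\mu$ and the dimer binding energy as $E_b=\hbar^2/m_Ha_{HH}^2=\hbar^2\alpha^2/2\mu$.
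For $E<0$ the Schr\"odinger equation is equivalent to the Skorniakov--Ter-Martirosian equations \cite{stm,braaten}
\begin{align}
\sqrt{q^2+\kappa^2}\,\psi_{HL}&=\mathcal K_\phi\psi_{HL}+\mathcal K_\gamma\psi_{HH},\nonumber\\
\big(\sqrt{q^2+\kappa^2}-\alpha\big)\psi_{HH}&=2\mathcal K_\gamma\psi_{HL}.
\label{stm}
\end{align}
Here $\psi_{HL}(q)$ and $\psi_{HH}(q)$ are the radial amplitudes of the atom that recoils from the indicated pair with mass-scaled momentum $q$. The operator $\mathcal K_\vartheta$ acts on $0<q'<\infty$ with the kernel
\begin{equation*}
\frac{1}{\pi\sin2\vartheta}\ln\frac{q^2+q'^2+\kappa^2\cos^2\vartheta+2qq'\sin\vartheta}{q^2+q'^2+\kappa^2\cos^2\vartheta-2qq'\sin\vartheta}.
\end{equation*}
The three-body parameter (3BP) $\kappa_*$ enters through the condition $q\psi\propto\sin[s_0^*\ln(2q/\kappa_*)]$ at $q\to\infty$, with $s_0^*$ defined below.
Equivalently, $E_*=\hbar^2\kappa_*^2/2\mu$ is the binding energy of a trimer when all three pairs are resonant.

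Let $S$ be the elastic $S$-matrix element of the L+HH channel, which for $E>0$ is the analytic continuation through the upper half of the energy plane.
By unitarity, the 3BR probability summed over {\it all} three-body channels is $\mathcal P=1-|S|^2$ \cite{bhkp}. In the normalization of Ref.~\cite{gg} the rate is
\begin{equation}
K_3=\frac{64\pi^2\hbar}{\mu k^4}\,\mathcal P .
\end{equation}

The solution is built from the functions
\begin{align}
\lambda_\vartheta(s)&=\frac{2\sinh\vartheta s}{s\sin2\vartheta\,\cosh(\pi s/2)},\nonumber\\
\Delta_c(s)&=1-\lambda_\phi(s)-2(1-c)\lambda_\gamma(s)^2 .
\label{delta}
\end{align}
The positive roots of $\Delta_1$ and $\Delta_0$ are the familiar Efimov exponents $s_0$ and $s_0^*$ for two and three resonant pairs \cite{petrov}.
The collision energy selects an intermediate value of $c$, and with it a {\it running exponent} $\nu$:
\begin{equation}
c=\frac{1}{\sqrt{1+\epsilon}},\qquad \epsilon=\frac{E}{E_b},\qquad \Delta_c(\nu)=0 .
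\label{nu}
\end{equation}
As $E$ grows from zero to infinity, $\nu$ increases from $s_0$ to $s_0^*$.
With $W(s)=\Delta_c(s)/\Delta_0(s)$ and $t_d=\mathrm{arcsinh}\,\epsilon^{-1/2}+i\pi/2$, define the phases
\begin{align}
\xi(s)&=\int_0^\infty\!dx\,\frac{\sinh(2\pi s)\,\ln|W(x+i/2)|}{\cosh2\pi x+\cosh2\pi s},\label{xi}\\
\Theta(s)&=s\,t_d+\xi(s),\qquad \Theta_\nu=\Theta(\nu),\nonumber\\
\Phi&=s_0^*\ln\frac{\sqrt{E_*}}{\sqrt{E_b}+\sqrt{E_b+E}}-\xi(s_0^*).\label{phi}
\end{align}
The 3BP appears only in the real phase $\Phi$. Our main result is that, for all $E>0$, $\beta$ and $\kappa_*$,
\begin{widetext}
\begin{equation}
S=e^{2i\xi(\infty)}\frac{Q_-}{Q_+},\qquad
Q_\pm=\sum_{\sigma,\sigma'=\pm1}\sigma\sigma'\,e^{-i(\sigma\Phi+\sigma'\Theta_\nu)}\,h_\pm(\sigma'\nu,\sigma s_0^*)\,D_\pm(\sigma'\nu,\sigma s_0^*),\qquad
h_\pm(y,z)=\frac{e^{\pm\pi(z-y)}}{2\sinh\pi(z-y)},
\label{main}
\end{equation}
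\begin{equation}
D_\pm(y,z)=1+\sum_{n=1}^\infty\frac1{n!}\int_{\Gamma^n}\prod_{j=1}^n\left[\frac{\rho(s_j)\,e^{\mp2\pi s_j}\,ds_j}{2\sinh2\pi s_j}\,
\frac{\sinh\pi(s_j-y)\sinh\pi(s_j+z)}{\sinh\pi(s_j+y)\sinh\pi(s_j-z)}\right]\prod_{j<l}\frac{\sinh^2\pi(s_j-s_l)}{\sinh^2\pi(s_j+s_l)} ,
\label{series}
\end{equation}
\end{widetext}
where $\rho(s)=i[1-W(s)]e^{-2i\Theta(s)}$.
The contour $\Gamma$ follows the line $\im s=-1/4$ from left to right. Its far ends are bent, symmetrically about $-i/4$, to run parallel to the complex conjugate of $t_d$.
The series converge absolutely, with no smallness condition on the energy or the masses (Appendix B).

The physical content of Eq.~(\ref{main}) is displayed by its first term, $D_\pm=1$, which gives
\begin{align}
\mathcal P^{(0)}&=-\frac{4\,\im G}{|G-i|^2},\nonumber\\
G&=\frac{\sinh(2\pi\nu)\cot\Theta_\nu+\sinh(2\pi s_0^*)\cot\Phi}{\cosh2\pi s_0^*-\cosh2\pi\nu}.
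\label{closed}
\end{align}
For every mass ratio and every $\eta<1$, one has $\mathcal P-\mathcal P^{(0)}=O(\epsilon^\eta)$ as $\epsilon\to0$, uniformly in the 3BP (Appendix C).
Equation (\ref{closed}) simplifies if $e^{-2\pi(s_0^*+\nu)}$ is neglected, a number of order $10^{-11}$ for Li-Cs-Cs. Setting
\begin{equation}
p=e^{-2\pi(s_0^*-\nu)},
\label{p}
\end{equation}
$\Theta'=\re\Theta_\nu$ and $\Lambda=\tanh\im\Theta_\nu$, it becomes
\begin{align}
\mathcal P^{(0)}&=4\Lambda\,p(1-p)\sin^2\Phi\,/\,\mathcal D,\label{lz}\\
\mathcal D&=(1-\Lambda^2)\big[p\sin^2(\Theta'+\Phi)+(1-p)\sin^2\Theta'\big]\nonumber\\
&\quad-(1-\Lambda)^2p(1-p)\sin^2\Phi+\Lambda^2 .\nonumber
\end{align}
This has, term by term, the form of Eq.~(3) of Ref.~\cite{gg}, with $4\Lambda$ in place of the tunneling factor $e^{-2\tau}$.
The semiclassical formula is therefore the first term of an exact expansion, and none of its ingredients has to be extracted from potential curves.
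The St\"uckelberg phase is given by Eq.~(\ref{phi}), and the diabaticity measures the distance of the running exponent from $s_0^*$.

For $^6$Li-$^{133}$Cs-$^{133}$Cs, the values $s_0=1.98277$ and $s_0^*=2.00308$ \cite{petrov} give $p=0.880$ at threshold.
The fit to the Landau-Zener calculations of Ref.~\cite{gg} gives $0.875$.

Strongly mass-imbalanced systems admit a sharper statement that covers all energies.
Efimov's radial law \cite{braaten} separates the 3BP as
\begin{equation}
S=S_0+\frac{S_1e^{2i\Phi}}{1-S_2e^{2i\Phi}},
\label{radial}
\end{equation}
where $|S_1|$ is the exact probability that a wave leaving the short-range region exits as an atom and a dimer.
Appendix D shows that, as $\beta\to\infty$ and for any fixed $b<\pi$,
\begin{align}
|S_1|&=(1-p)\big[1+O(e^{-bs_0})\big],\qquad S_2=O(e^{-bs_0}),\nonumber\\
\ln p&=-\frac{2\pi(s_0^*-s_0)}{\sqrt{1+E/E_b}}\,\big[1+O(e^{-bs_0})\big],
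\label{law}
\end{align}
{\it uniformly for} $0<E<\infty$.
The square root is proportional to the recoil velocity of the light atom, so that Eq.~(\ref{law}) is a Landau-Zener law whose coupling is fixed by the two Efimov exponents.
For Li-Cs-Cs it yields $p\approx0.91$ at $E=E_b$ and $p\approx0.94$ at $E=3E_b$.
The coupling itself behaves as
\begin{equation}
s_0^*-s_0\simeq\frac{32\sinh^2(\Omega/2)}{\Omega^2(1+\Omega)}\,s_0e^{-\pi s_0}\approx5.24\,s_0e^{-\pi s_0},
\label{gap}
\end{equation}
with $\Omega e^\Omega=1$ and $s_0\simeq\Omega\sqrt{\beta/2}$.
Collisions thus become diabatic exponentially fast in $\sqrt\beta$.
At the Li-Cs-Cs value of $s_0$, Eq.~(\ref{gap}) gives $0.0205$, compared with the true $0.0203$.

The exact solution also contains a process that is absent from Eq.~(\ref{lz}), which vanishes at $\sin\Phi=0$ at every energy.
For $\beta\to\infty$ and $\epsilon$ in any compact subset of $(0,\infty)$, Appendix E gives
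\begin{align}
\mathcal P&=\mathcal P_{\rm dir}+4(1-p)\big[\sin^2\Phi+O(\beta^{-1/2})\big],\nonumber\\
\mathcal P_{\rm dir}&=\frac{8}{\beta}\,\frac{\epsilon^2}{1+\epsilon}+O(\beta^{-3/2}),
\label{floor}
\end{align}
where $\mathcal P_{\rm dir}$ does not depend on the 3BP.
This term describes a slow light atom that scatters from the heavy pair and carries off the binding energy without entering the Efimov channel.
It fills the St\"uckelberg minima, and it falls only as a power of the mass ratio whereas $1-p$ falls exponentially.
At fixed $\epsilon>0$ and sufficiently large $\beta$, the two-channel formula therefore misses the dominant contribution, and the rate becomes insensitive to the 3BP even though the collisions are diabatic.
We do not claim that Li-Cs-Cs is already in the asymptotic regime of $\mathcal P_{\rm dir}$.

A finite $a_{HL}<0$ with $|a_{HL}|\gg a_{HH}$ can be included by separation of scales.
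It matters only for $k|a_{HL}|\lesssim1$, where $\epsilon\ll1$.
The factor $e^{2i\Theta_\nu}$ is then the amplitude with which the $s_0$ wave is reflected from hyperradii far beyond $a_{HH}$.
It should be multiplied by $s_{11}(ka_{HL})/s_{11}(\infty)$, where $s_{11}$ is the reflection amplitude for $a_{HH}=0$ computed in Ref.~\cite{petrov}.
Equations (\ref{closed}) and (\ref{lz}) then describe the Efimov resonances as well.
This last step is a matching argument, for which we give no error bound.

{\it Conclusions-} The $J=0$ recombination of an HHL system into a shallow HH dimer has been obtained exactly at the interspecies resonance, for all collision energies and mass ratios.
The semiclassical Efimov-St\"uckelberg formula emerges as the first term of a convergent series, with a diabaticity determined by a running Efimov exponent.
At large mass ratios the diabaticity obeys a simple law at all energies, and a direct pathway removes the interference zeros.
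Comparable values of $|a_{HL}|$ and $a_{HH}$, higher partial waves and van der Waals corrections lie outside the present solution.

{\it Appendix A: Zeros of $\Delta_c$-} Let $0\le c\le1$. We use the product
\begin{equation*}
\lambda_\vartheta(s)=\frac{2\vartheta}{\sin2\vartheta}\prod_{n\ge1}\frac{1+(\vartheta s/n\pi)^2}{1+s^2/(2n-1)^2},
\end{equation*}
in which $n\pi/\vartheta>2n-1$.
On the positive real axis every factor decreases. Hence $\Delta_c$ rises from a negative value to $1$ and has one simple root $\nu$, which decreases with $c$.
For imaginary $s$ with $|s|<1$ every factor is at least $1$, so $\Delta_c<0$.
For $\re s>0$ and $0<\im s<1$ every factor has a negative argument, while $\arg\lambda_\vartheta>-\arg\cosh(\pi s/2)>-\pi/2$.
Thus $\im\lambda_\phi$ and $\im\lambda_\gamma^2$ are both negative, and $\im\Delta_c>0$.

By symmetry, the only zeros and poles of $W$ in $|\im s|<1$ are $\pm\nu$ and $\pm s_0^*$, respectively.
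Moreover, $W$ is never negative in $0<\im s<1$, so the principal branch of $\ln W$ is analytic there. We write
\begin{equation*}
W=1+cw,\qquad w=2\lambda_\gamma^2/\Delta_0 .
\end{equation*}
For large $|\re s|$ and any $\im s$, $w=O(|s|^{-2}e^{-(\pi-2\gamma)|\re s|})$.
By continuity, the statements about zeros and about $\ln W$ persist for $|\im s|\le1/2$ when $c$ is complex and close to $1$.

{\it Appendix B: Derivation of Eq.~(\ref{main})-} Start at a small negative energy and put $A=\alpha/\kappa=\cosh t_d$, so that $t_d$ is real and $c=\coth t_d$.
Following Minlos and Faddeev \cite{minlos}, set $q=\kappa\sinh t$ and extend the amplitudes as odd functions of $t$.
The numerator and denominator in the kernel factorize as
\begin{equation*}
\kappa^2[\cosh(t-t')\pm\sin\vartheta][\cosh(t+t')\mp\sin\vartheta].
\end{equation*}
Therefore $\mathcal K_\vartheta$ acts on $\psi\cosh t$ as a convolution, with Fourier symbol $\kappa\lambda_\vartheta(s)$.
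Let $\hat\psi(s)=\int e^{ist}\psi_{HH}\,dt$. Eliminating $\psi_{HL}$ from Eq.~(\ref{stm}) gives, for real $s\ne\pm s_0^*$,
\begin{equation}
\hat\psi(s+i)+\hat\psi(s-i)=2A[1+w(s)]\hat\psi(s).
\label{diff}
\end{equation}
The function $\hat\psi$ is odd and analytic for $|\im s|<1$, and the large-$q$ condition gives it simple poles at $\pm s_0^*\pm i$.
The dimer singularities of $\psi_{HH}$ at $t=\pm t_d$ determine both the asymptotic atom-dimer wave and the behavior of $\hat\psi$ at large $s$. With a suitable normalization,
\begin{equation}
\hat\psi(s)\to e^{-ist_d}-Se^{ist_d},\qquad \re s\to+\infty .
\label{asym}
\end{equation}

The key step is to introduce $U(s)=\hat\psi(s-i)-e^{-t_d}\hat\psi(s)$. Equation (\ref{diff}) and the oddness of $\hat\psi$ give
\begin{align*}
U(s)-e^{t_d}U(s+i)&=2Aw\hat\psi(s),\\
U(s)-U(-s)&=2\sinh t_d\,W\hat\psi(s).
\end{align*}
Eliminating $\hat\psi$ and putting $Y=-e^{-ist_d}U/(2\sinh t_d)$, we find
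\begin{equation}
W(s)Y(s+i)=Y(s)+[W(s)-1]e^{-2ist_d}Y(-s),
\label{image}
\end{equation}
with $Y(-\infty)=1$ and $Y(+\infty)=S$.
Without its last term, which is the mirror image, this is a first-order equation of the type solved at zero energy in Refs.~\cite{macek,gogolin,helfrich}.
The function $Y$ is analytic for $0<\im s<1$. Equation (\ref{image}) continues it to $\im s\ge-1/4$, with poles only at $\pm s_0^*$.

Write $h(s',s)=h_+(s',s)=[1-e^{2\pi(s'-s)}]^{-1}$, and let $f$ be analytic and exponentially decaying along a horizontal line.
By the Plemelj formula, $F(s)=i\int f(s')h(s',s)\,ds'$ is analytic in the unit strip above that line and obeys
\begin{equation}
F(s)-F(s+i)=f(s)
\label{cauchy}
\end{equation}
on the line, with $F(-\infty)=0$ and $F(+\infty)=i\int f$.
Applying this to $f=\ln W$ on $\im s=1/2$ defines $X=e^F$, which extends to $|\im s|\le1/2$ through $X(s)=W(s)X(s+i)$.
Since $W$ is even,
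\begin{equation*}
\frac{X(s)}{X(-s)}=\frac{X(i+s)}{X(i-s)}=e^{2i\xi(s)},\qquad X(+\infty)=e^{2i\xi(\infty)} .
\end{equation*}
Inserting the integral for $F$ gives Eq.~(\ref{xi}). For complex $c$, $\ln|W|$ stands there for the mean of $\ln W(x\pm i/2)$.

The ratio $Z=Y/X$ has only the poles $\pm\nu$ in $-1/4\le\im s\le3/4$, and satisfies
\begin{equation*}
Z(s)-Z(s+i)=-i\rho(s)Z(-s).
\end{equation*}
Because $Z(s+i)$ is regular at $s=\nu$ and $W(\nu)=0$, the residues of $Z$ at $\nu$ and $-\nu$ have the ratio $-e^{-2i\Theta_\nu}$.
Subtracting these poles and the solution of Eq.~(\ref{cauchy}) leaves a bounded, $i$-periodic, entire function, which is a constant. Hence, for some $B$,
\begin{align}
Z(z)=1&+B\sum_{\sigma'}\sigma'e^{-i\sigma'\Theta_\nu}h(\sigma'\nu,z)\nonumber\\
&+\int_\Gamma\rho(s)Z(-s)h(s,z)\,ds ,
\label{Z}
\end{align}
where $\Gamma$ is still the straight line $\im s=-1/4$.
At large $t$ the three-body condition reads $e^t\psi_{HH}\propto\sin[s_0^*(t-\ln(\kappa_*/\kappa))]$.
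The residues of $U$ at $s_0^*$ and $-s_0^*$ thus have the ratio $-(\kappa_*/\kappa)^{2is_0^*}$.
Using $\kappa e^{t_d}=\alpha+\sqrt{\alpha^2-\kappa^2}$, this becomes
\begin{equation}
e^{-i\Phi}Z(s_0^*)-e^{i\Phi}Z(-s_0^*)=0 .
\label{bc}
\end{equation}

Equation (\ref{bc}), together with Eq.~(\ref{Z}) at $z=-s$ for $s\in\Gamma$, is a linear system $(I_0-H_+)\mathbf x=\mathbf e$ for $\mathbf x=(B,Z(-s))$.
Here $I_0=\mathrm{diag}(0,1)$, $\mathbf e=(-2i\sin\Phi,1)$, and $H_+$ collects the terms containing $h_+$.
Since $h(s,+\infty)=1$, we have $Z(+\infty)=1+\mathbf v^T\mathbf x$ with $\mathbf v=(-2i\sin\Theta_\nu,\rho\,ds)$.
Since $h_-=h_+-1$, the operator built from $h_-$ is $H_-=H_+-\mathbf e\mathbf v^T$. The rank-one determinant identity now gives
\begin{equation*}
Se^{-2i\xi(\infty)}=Z(+\infty)=\frac{\det(I_0-H_-)}{\det(I_0-H_+)} .
\end{equation*}
Fredholm's expansion of $-\det(I_0-H_\pm)$ is
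\begin{equation}
\sum_{\sigma,\sigma'}\sigma\sigma'e^{-i(\sigma\Phi+\sigma'\Theta_\nu)}\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det[h_\pm(y_l,z_j)]\prod_{j=1}^n\rho\,ds_j ,
\label{fred}
\end{equation}
with $y=(\sigma'\nu,s_1,\dots,s_n)$ and $z=(\sigma s_0^*,-s_1,\dots,-s_n)$.
Cauchy's identity,
\begin{equation*}
\det\frac1{\sinh\pi(z_j-y_l)}=\frac{\prod_{j<l}\sinh\pi(z_j-z_l)\sinh\pi(y_l-y_j)}{\prod_{j,l}\sinh\pi(z_j-y_l)},
\end{equation*}
turns Eq.~(\ref{fred}) into $Q_\pm$.
The strategy of removing a scalar factor and expanding the remainder is that of the Geronimo-Case-Borodin-Okounkov identity for Toeplitz determinants \cite{bo}.

It remains to pass around $E=0$, where $c$ stays close to $1$ and $\im t_d$ grows to $\pi/2$, and then along the positive axis.
Choose $x_0>s_0^*$ such that $|\lambda_\phi|+2|\lambda_\gamma|^2\le1/4$ for $|\re s|\ge x_0$.
In that region $\ln W$ is analytic, and $\xi$ extends to a bounded analytic function through
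\begin{equation*}
\xi(s)-\xi(s-i)=\tfrac i2[\ln W(s)+\ln W(s-i)].
\end{equation*}
As $t_d$ moves, bend the parts $|\re s|>x_0$ of $\Gamma$ so that they stay parallel to the conjugate of $t_d$.
Then $e^{-2ist_d}$ remains bounded and $\int_\Gamma|\rho\,ds|<\infty$.
The symmetry of $\Gamma$ about $-i/4$ keeps $s+s'$ away from $i\mathbb Z$, so no pole is crossed and all matrix elements are bounded.
By Hadamard's inequality the $n$th term of Eq.~(\ref{fred}) is at most $M^{n+1}(n+1)^{(n+1)/2}/n!$, with $M$ locally uniform in $E$.
The series therefore converge and are analytic along the whole path, which establishes Eq.~(\ref{main}) for $E>0$.

For the estimates below, note that Eq.~(\ref{Z}) can also be continued on the straight line, in the norm $\sup e^{x\,\im t_d}|Z(-s)-1|$ with $x=\re s$.
Only the single term $\int_\Gamma\rho\,ds$ in $Z(+\infty)$ needs the bent contour.

{\it Appendix C: The first term-} Setting $D_\pm=1$ and using $2h_\pm=\coth\pi(z-y)\pm1$ gives
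\begin{equation*}
Q_\pm^{(0)}=-2i\sin\Phi\,\sin\Theta_\nu\,(G\mp i),
\end{equation*}
and hence Eq.~(\ref{closed}). With $p'=e^{-2\pi(s_0^*+\nu)}$,
\begin{equation*}
G=\frac{(p-p')\cot\Theta_\nu+(1-pp')\cot\Phi}{(1-p)(1-p')} .
\end{equation*}
Equation (\ref{lz}) follows on putting $p'=0$ and separating $\Theta_\nu$ into its real and imaginary parts.

Since $\im\Theta_\nu=\pi\nu/2$, we have $\im G<0$, and $Q_+^{(0)}$ has no zero for real $\Phi$ and $\Theta'$.
By periodicity it is bounded away from zero as $\epsilon\to0$.
By Appendix A, the line in the definition of $X$ can be placed anywhere in $0<\im s<1$, so $\rho$ is analytic for $-1<\im s<0$. On $\im s=-\eta$,
\begin{equation}
|\rho|\le C_\eta\,\epsilon^\eta e^{\pi x-(\pi-2\gamma)|x|}.
\label{rhobound}
\end{equation}
Take $\Gamma$ at a small depth $\eta'$. As $\gamma<\pi/4$, Eqs.~(\ref{Z}) and (\ref{bc}) are solved by iteration for small $\epsilon$.
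The solution obeys $|Z(z)-1|\le Ce^{\pi\re z/2}$ on each line $0<\im z<1-\eta'$.
For $z=\pm s_0^*$ and $z=+\infty$, the contour in Eq.~(\ref{Z}) can now be lowered to any depth $\eta<1-\eta'$, where the integral is $O(\epsilon^\eta)$.
Dropping this integral is the same as setting $D_\pm=1$, which proves the stated error estimate.

{\it Appendix D: Large mass ratios-} Here $\gamma\simeq(2\beta)^{-1/2}\to0$, and $C$ denotes constants independent of $\beta$ and $E$. We first show that on the lines $|\im s|=1/4$ and $1/2$,
\begin{equation}
|w|\le C\gamma(1+x^2)e^{-(\pi-2\gamma)|x|}.
\label{wbound}
\end{equation}
Since $|\lambda_\gamma|^2\le Ce^{-(\pi-2\gamma)|x|}$, a lower bound on $|\Delta_0|$ suffices. Write
\begin{equation*}
\lambda_\phi=\frac{2[\tanh(\pi s/2)\cosh2\gamma s-\sinh2\gamma s]}{s\sin4\gamma}
\end{equation*}
and fix a small $\delta>0$.
For $\gamma|x|\le\delta$ this term dominates $\Delta_0$, so $|\Delta_0|\ge1/(C\gamma|s|)$.
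For $\gamma x\ge\delta$ it equals $2e^{-2\gamma s}/(s\sin4\gamma)$ up to an exponentially small relative error, so $|\arg\lambda_\phi|\ge\gamma/3$.
If $|\lambda_\phi|<1/2$, then $|\Delta_0|\ge1/3$. Otherwise Appendix A gives $|\Delta_0|\ge|\im\lambda_\phi|\ge\gamma/C\ge\delta^2/(C\gamma x^2)$.
Negative $x$ follows by symmetry, and Eq.~(\ref{wbound}) is proved.

Consequently $\xi=O(\gamma)$ for $|\im s|\le1/4$, and on the straight line $\Gamma$ the function $|\rho|$ is bounded by a constant times $e^{\pi x}$ times the right side of Eq.~(\ref{wbound}).
For any fixed $0<b<\pi$, both $\int|\rho|e^{-bx}dx$ and $\int|\rho|e^{-2bx}dx$ are then $O(\gamma)$.
Also $|h(s,z)|\le\min\{1,e^{b\,\re(z-s)}\}$ whenever $\im(z-s)$ is $1/4$ or $1/2$.

Let $Z_0(z)$ and $R(y,z)$ solve Eq.~(\ref{Z}) with its first line replaced by the sources $1$ and $h(y,z)$, respectively.
Iteration converges in the norm $\sup e^{bx}|\cdot|$, and for real $y$ and $z$ it gives
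\begin{equation*}
|Z_0(z)-1|\le C\gamma e^{bz},\quad |R(y,z)-h(y,z)|\le C\gamma e^{-by}.
\end{equation*}
The second bound includes $z=+\infty$.
The full solution is $Z=Z_0+Be^{-i\Theta_\nu}Z_1$, where $Z_1(z)=R(\nu,z)-e^{2i\Theta_\nu}R(-\nu,z)$ and $|e^{2i\Theta_\nu}|=e^{-\pi\nu}$.
Use the exponent $b$ in the first term of $Z_1$ and $\pi-b$ in the second. Up to errors $O(e^{-bs_0})$,
\begin{equation*}
Z_1(+\infty)=1,\quad Z_1(s_0^*)=\frac1{1-p},\quad Z_1(-s_0^*)=\frac{p\,e^{2i\Theta_\nu}}{1-p}.
\end{equation*}
Solving Eq.~(\ref{bc}) for $B$ yields Eq.~(\ref{radial}), with $S_2=Z_1(-s_0^*)/Z_1(s_0^*)=O(e^{-bs_0})$ and
\begin{equation*}
S_1=e^{2i\xi(\infty)}\frac{Z_1(+\infty)}{Z_1(s_0^*)}\big[Z_0(-s_0^*)-S_2Z_0(s_0^*)\big].
\end{equation*}
Bounding $Z_0(s_0^*)$ with an arbitrarily small exponent, and all other factors with an exponent close to $\pi$, we obtain for every $b<\pi$
\begin{equation}
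S_1=e^{2i\xi(\infty)}(1-p)\big[1+O(e^{-bs_0})\big].
\label{S1}
\end{equation}

Finally, $\Delta_0(\nu)=-2c\lambda_\gamma(\nu)^2$ and $\Delta_0(s_0^*)=0$. Hence $s_0^*-\nu=2c\lambda_\gamma(\nu)^2/\Delta_0'(\bar s)$ for some $\bar s$ between $\nu$ and $s_0^*$.
As $\gamma\to0$, one has $2\gamma s_0\to\Omega$, and near $s_0$
\begin{equation*}
\Delta_0'\simeq\frac{1+\Omega}{s_0},\qquad\lambda_\gamma\simeq\frac4\Omega\sinh\frac\Omega2\;e^{-\pi s_0/2}.
\end{equation*}
Taking $c=1$ gives Eq.~(\ref{gap}).
Both functions have bounded logarithmic derivatives there, so $s_0^*-\nu=c(s_0^*-s_0)[1+O(s_0^*-s_0)]$. This completes the derivation of Eq.~(\ref{law}).

{\it Appendix E: Direct recombination-} The amplitude $S_0$ corresponds to $e^{2i\Phi}=0$, that is, to a purely outgoing wave $e^{is_0^*t}$ at large $t$.
Let $\tilde w(t)=\int w\,e^{-ist}ds/2\pi$, on a contour within $|\im s|\le1/4$ that passes above $-s_0^*$, through the origin, and below $s_0^*$.
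Equation (\ref{diff}) then reads $(\cosh t-A)\psi_{HH}=A\chi$, with $\chi=\tilde w*\psi_{HH}$. Its scattering solution is
\begin{equation*}
\psi_{HH}=\delta(t-t_d)-\delta(t+t_d)+V\chi,\quad V=\frac{A}{\cosh t-A-i0}.
\end{equation*}
Thus $\chi=g+\tilde w*(V\chi)$, with $g(t)=\tilde w(t-t_d)-\tilde w(t+t_d)$.
Comparison with Eq.~(\ref{asym}) gives $S_0=1+2iT$ and $T=\pi c\chi(t_d)$.

For $E>0$ we have $A=i/\sqrt\epsilon$ and $V=O(e^{-|t|})$, while $\tilde w=O(\gamma e^{|t|/4})$ for $|\im t|\le\pi/2$.
The Born series therefore converges for small $\gamma$, and
\begin{equation}
T=\pi c[\tilde w(0)-\tilde w(2t_d)]+\pi c\int_0^\infty Vg^2dt+O(\gamma^3).
\label{born}
\end{equation}
Expanding Eq.~(\ref{delta}) gives
\begin{align*}
w&=-\frac{8\gamma s}{\sinh\pi s}-16\gamma^2s^2\sech^2\frac{\pi s}{2}+O(\gamma^3),\\
\tilde w&=-\frac{2\gamma}{\pi}\sech^2\frac t2+\frac{32\gamma^2}{\pi^2}\frac{d^2}{dt^2}\frac{t}{\sinh t}+O(\gamma^3).
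\end{align*}
The remainder in $w$ is at most $\gamma^3e^{-(\pi-2\gamma)|x|}$ times a polynomial in $|x|$. This follows from Taylor's theorem for $\gamma|s|\le\delta$ and from Eq.~(\ref{wbound}) otherwise.
For $\tilde w(2t_d)$ the right end of the contour is bent as in Appendix B, starting at $x=1$.
The same bound holds there and no pole is crossed. Indeed, $\Delta_0$ is large for $\gamma|s|\le\delta$, and elsewhere it approaches $1-e^{-2\gamma s}/2\gamma s$, whose only zero with $\re s>0$ is $\Omega/2\gamma$.

To first order, $T=-2\gamma\sqrt{1+\epsilon}$ is real.
At second order, the first term of Eq.~(\ref{born}) has the imaginary part $8\gamma^2\epsilon(\epsilon^2+2\epsilon+2)/(1+\epsilon)^2$.
In the second term,
\begin{equation*}
g\simeq-\frac{8\gamma}{\pi}\frac{\sinh t\,\sinh t_d}{(\cosh t+A)^2}.
\end{equation*}
The imaginary part of the integrand is rational in the variable $\sinh t$, and it contributes $4\gamma^2(1-\epsilon)/(1+\epsilon)^2$. Altogether,
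\begin{equation*}
1-|S_0|^2=4(\im T-|T|^2)=\frac{16\gamma^2\epsilon^2}{1+\epsilon}+O(\gamma^3).
\end{equation*}
Inserting Eq.~(\ref{S1}) and $S_0=1+O(\gamma)$ into Eq.~(\ref{radial}) gives Eq.~(\ref{floor}), with $\mathcal P_{\rm dir}=1-|S_0|^2-2(1-p)$.

The fixed-scatterer approximation \cite{brueckner} provides an independent check.
Two resonant centers a distance $r$ apart have the scattering length $2r$.
In units $a_{HH}=1$, the matrix element of $r$ between the dimer and an HH continuum state of momentum $q$ has the square $4q^2/\pi(1+q^2)^3$.
The light atom has momenta $k_i=2\gamma\sqrt{1+\epsilon}$ and $k_f=2\gamma\sqrt{\epsilon-q^2}$. The breakup probability is then
\begin{equation*}
\int_0^{\sqrt\epsilon}4k_ik_f\,\frac{16q^2\,dq}{\pi(1+q^2)^3}=\frac{16\gamma^2\epsilon^2}{1+\epsilon},
\end{equation*}
in agreement with the result above.

\begin{thebibliography}{99}
\bibitem{efimov} V. Efimov, Phys. Lett. B {\bf 33}, 563 (1970).
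\bibitem{braaten} E. Braaten and H.-W. Hammer, Phys. Rep. {\bf 428}, 259 (2006).
\bibitem{naidon} P. Naidon and S. Endo, Rep. Prog. Phys. {\bf 80}, 056001 (2017).
\bibitem{greene} C. H. Greene, P. Giannakeas, and J. P\'erez-R\'ios, Rev. Mod. Phys. {\bf 89}, 035006 (2017).
\bibitem{pires} R. Pires {\it et al.}, Phys. Rev. Lett. {\bf 112}, 250404 (2014).
\bibitem{tung} S.-K. Tung {\it et al.}, Phys. Rev. Lett. {\bf 113}, 240402 (2014).
\bibitem{ulmanis} J. Ulmanis {\it et al.}, Phys. Rev. Lett. {\bf 117}, 153201 (2016).
\bibitem{hafner} S. H\"afner {\it et al.}, Phys. Rev. A {\bf 95}, 062708 (2017).
\bibitem{johansen} J. Johansen, B. J. DeSalvo, K. Patel, and C. Chin, Nat. Phys. {\bf 13}, 731 (2017).
\bibitem{dincao} J. P. D'Incao and B. D. Esry, Phys. Rev. Lett. {\bf 103}, 083202 (2009).
\bibitem{gg} P. Giannakeas and C. H. Greene, Phys. Rev. Lett. {\bf 120}, 023401 (2018); arXiv:1706.10280.
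\bibitem{gg2} P. Giannakeas and C. H. Greene, Atoms {\bf 9}, 110 (2021); arXiv:2109.13560.
\bibitem{macek} J. H. Macek, S. Yu. Ovchinnikov, and G. Gasaneo, Phys. Rev. A {\bf 73}, 032704 (2006).
\bibitem{gogolin} A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. {\bf 100}, 140404 (2008); C. Mora, A. O. Gogolin, and R. Egger, C. R. Physique {\bf 12}, 27 (2011).
\bibitem{helfrich} K. Helfrich, H.-W. Hammer, and D. S. Petrov, Phys. Rev. A {\bf 81}, 042715 (2010).
\bibitem{acharya} B. Acharya, C. Ji, and L. Platter, Phys. Rev. A {\bf 94}, 032702 (2016).
\bibitem{bhkp} E. Braaten, H.-W. Hammer, D. Kang, and L. Platter, Phys. Rev. A {\bf 78}, 043605 (2008).
\bibitem{petrov} D. S. Petrov and F. Werner, Phys. Rev. A {\bf 92}, 022704 (2015).
\bibitem{emmons} S. B. Emmons, D. Kang, B. Acharya, and L. Platter, Phys. Rev. A {\bf 96}, 032706 (2017).
\bibitem{stm} G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP {\bf 4}, 648 (1957).
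\bibitem{minlos} R. A. Minlos and L. D. Faddeev, Sov. Phys. JETP {\bf 14}, 1315 (1962).
\bibitem{bo} J. S. Geronimo and K. M. Case, J. Math. Phys. {\bf 20}, 299 (1979); A. Borodin and A. Okounkov, Integral Equations Operator Theory {\bf 37}, 386 (2000).
\bibitem{brueckner} K. A. Brueckner, Phys. Rev. {\bf 89}, 834 (1953).
\end{thebibliography}

\end{document}
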